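\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{boxedminipage}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of a Smaller Kernel for\\ Editing to a Connected Graph of Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Edge Editing to a Connected Graph of Given Degrees}, at most $k$ edge deletions and additions must turn a graph into a connected graph in which every vertex has a prescribed degree, at most $d$. Golovach proved that this problem has a kernel of size $O(kd^3(k+d)^2)$. We give a short, self-contained proof, which improves the bound to $O(d(k+d))$ vertices and $O(d^2(k+d))$ edges. One exchange argument confines all edits to a small set of vertices, and one replacement rule then compresses the rest of the graph.
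\end{abstract}

\section{Introduction}
A graph editing problem asks whether a few local changes can give a graph a desired property. The classical results concern hereditary properties~\cite{LewisY80,Cai96}. Degree constraints are usually not hereditary, and their parameterized study goes back to Moser and Thilikos~\cite{MoserT09} and to Mathieson and Szeider~\cite{MathiesonS12}. The latter showed that the fewest edge deletions and additions needed to reach prescribed degrees can be found in polynomial time. Golovach~\cite{Golovach13} added the requirement that the result be connected:

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Edge Editing to a Connected Graph of Given Degrees}\\
\begin{tabular}{ r p{.72\textwidth} }
\textit{Instance:} & A graph $G$, integers $d,k\geq 0$, and target degrees $\delta\colon V(G)\rightarrow\{0,\ldots,d\}$.\\
\textit{Parameters:} & $d$ and $k$.\\
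\textit{Question:} & Is there a connected graph $H$ on $V(G)$ such that $d_H(v)=\delta(v)$ for all $v$ and $|E(G)\triangle E(H)|\leq k$?
\end{tabular}
\end{boxedminipage}
\end{center}

This problem contains \textsc{Hamiltonicity} and is NP-complete. The main theorem of~\cite{Golovach13} is that it has a kernel of size $O(kd^3(k+d)^2)$. The proof decomposes solutions into alternating trails and uses seven reduction rules. These treat separately the parts of the graph with many cycles, tree components, unicyclic components, and trees attached in three different ways. We know of no later proof of this theorem. A second result of~\cite{Golovach13}, which we do not revisit, is that the case of constant $\delta$ is fixed parameter tractable in $k$ alone. Fomin, Golovach, Panolan and Saurabh~\cite{FominGPS19} extended it to all $\delta$, with running time $2^{O(k)}n^{O(1)}$.

In Section~\ref{sec:kernel} we reprove the kernel theorem with a better bound. We define a \emph{core}, a set of vertices satisfying three elementary conditions, and show that some solution makes all its edits inside the core. The kernel keeps a small core and replaces everything else by trees that connect the same core vertices. The core is still a core after the replacement, so the same lemma proves both directions of the equivalence. We need neither alternating trails nor any analysis of the shape of the discarded part.

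Several ingredients come from earlier work. Our initial test is essentially Rule~1 of~\cite{Golovach13}. Lemma~3 and Rule~2 of that paper already move deletions to preselected edges outside a spanning tree and reconnect the retained pieces along a new path, in the case of components with many cycles. Merging two components by switching a pair of edges is classical (see Hakimi~\cite{Hakimi62}) and appears in Lemma~2 of~\cite{Golovach13}. Froese, Nichterlein and Niedermeier~\cite{FroeseNN16} kernelize an edge addition problem without connectivity by keeping the vertices of wrong degree and enough interchangeable others. Our condition (C3) is an elementary relative of the representative families for co-graphic matroids used in~\cite{FominGPS19}. The new step is Lemma~\ref{lem:core}, which moves any deletion into the core, including the deletion of a bridge. The proof uses no result from these papers.

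\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
All graphs are finite, undirected and simple. We write $d_G(v)$ for the degree of $v$, and $N_G[v]$ and $N_G[U]$ for the closed neighborhoods of a vertex $v$ and of a vertex set $U$. The subgraph induced by $U$ is $G[U]$. The signs $-$ and $+$ denote removal of vertices or edges and insertion of edges, and are read from left to right. A path may consist of a single vertex.

\medskip
\noindent
{\bf Parameterized Complexity.}
A \emph{kernel} of size $f(d,k)$ is a polynomial-time algorithm that maps every instance to an instance of size at most $f(d,k)$ with the same answer. The algorithm may also return the answer itself, in the form of a fixed trivial instance.

\medskip
\noindent
{\bf Solutions.}
Let $(G,\delta,d,k)$ be an instance. We assume that $k\geq 1$, since the case $k=0$ is trivial, and that $d\geq 3$, since raising $d$ does not change the answer. Put
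$$Z=\{v\in V(G)\mid d_G(v)\neq\delta(v)\}.$$
For a graph $H$ on $V(G)$, the edges of $E(G)\setminus E(H)$ are its \emph{deleted} edges, those of $E(H)\setminus E(G)$ are its \emph{added} edges, and both kinds are its \emph{edits}. We call $H$ a \emph{$\delta$-graph} if $d_H(v)=\delta(v)$ for all $v$. A \emph{solution} is a connected $\delta$-graph with at most $k$ edits.

\begin{observation}\label{obs:basic}
Let $H$ be a solution.
\begin{itemize}
\item[i)] Every vertex outside $Z$ is incident to equally many added and deleted edges of $H$.
\item[ii)] A connected $\delta$-graph with no more deleted edges than $H$ is a solution.
\end{itemize}
\end{observation}

The first claim is immediate. The second holds because all $\delta$-graphs have the same number of edges.

\section{Polynomial kernel for Edge Editing to a Connected Graph of Given Degrees}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
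\textsc{Edge Editing to a Connected Graph of Given Degrees} has a kernel with $O(d(k+d))$ vertices and $O(d^2(k+d))$ edges. In particular, it has a kernel of size $O(kd^3(k+d)^2)$.
\end{theorem}

The last bound holds whether size is counted in vertices, edges or bits. As in~\cite{Golovach13}, the parameters are not increased, except that $d$ is raised to $3$ if it is smaller.

\subsection{Technical lemma}
Given $W\subseteq V(G)$, call an edge of $G$ \emph{inner} if both its ends are in $W$, and \emph{outer} otherwise. These two words apply only to edges of $G$. The set $W$ is a \emph{core} if the following hold.
\begin{itemize}
\item[(C1)] $N_G[Z]\subseteq W$, and there are at least $2d^2+k$ inner edges.
\item[(C2)] Every component of $G-Z$ contains a vertex of $W$. If it has an edge, then it has an inner edge. If it has a cycle, then it has a cycle through an inner edge.
\item[(C3)] For every set $D$ of at most $k$ edges, if $G-D$ has a cycle, then it has a cycle through an inner edge.
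\end{itemize}

\begin{lemma}\label{lem:core}
If $W$ is a core of a YES-instance, then some solution has both ends of all its edits in $W$.
\end{lemma}

\begin{proof}
Choose a solution $H$ with the fewest deleted outer edges. If it has none, then no vertex outside $W$ meets a deleted edge. Since $Z\subseteq W$, no such vertex meets an added edge either, by Observation~\ref{obs:basic}, and we are done.

Suppose then that an outer edge $xy$ is deleted. By (C1), $x,y\notin Z$, so $H$ has added edges $ux$ and $vy$. They differ from $xy$ and hence from each other, although $u=v$ is possible. Undo these three edits:
$$F=H-ux-vy+xy.$$
We will construct \emph{a connected $\delta$-graph $H'$ that contains all of $E(F)\cap E(G)$, except for at most one inner edge}. Such a graph has no more deleted edges than $H$, so it is a solution. It also has fewer deleted outer edges, which contradicts the choice of $H$.

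Let $P$ be the component of $F$ containing $xy$. As $H$ is connected, every other component of $F$ contains $u$ or $v$. Call an edge $pq$ of $F$ \emph{far} if $p,q\notin N_F[u]\cup N_F[v]$. For a far edge,
$$F_{pq}=F-pq+up+vq$$
is a $\delta$-graph. We will always choose $pq$ so that every component of $F$ contains $u$, $v$ or $pq$. Then every component of $F-pq$ contains one of $u,v,p,q$, and therefore
\begin{itemize}
\item[$(*)$] every component of $F_{pq}$ contains $up$ or $vq$. In particular, $F_{pq}$ is connected if $F-pq$ has a path from $\{u,p\}$ to $\{v,q\}$.
\end{itemize}

\noindent
{\bf Case 1.} \emph{$P$ contains $u$ or $v$.} Then every component of $F$ does. All degrees in $F$ are at most $d$, and those of $u$ and $v$ are at most $d-1$, so at most $2d^2$ edges of $F$ are not far. Since $F$ misses at most $k-1$ edges of $G$, by (C1) it has a far inner edge $pq$. The component of $F$ containing $pq$ also contains $u$ or $v$, so $F-pq$ has a path from $\{u,v\}$ to $\{p,q\}$. After exchanging the names $p$ and $q$ if necessary, this path joins $u$ to $q$ or $v$ to $p$. By $(*)$ we can take $H'=F_{pq}$.

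\medskip
In the other two cases $u,v\notin V(P)$. Thus every edge $pq$ of $P$ is far and satisfies $(*)$.

\medskip
\noindent
{\bf Case 2.} \emph{$u,v\notin V(P)$, and $P$ has no added edge.} Then $P$ is a subgraph of $G$. Each vertex $w\in V(P)\setminus Z$ has degree $\delta(w)=d_G(w)$ in $P$, so all edges of $G$ at $w$ are in $P$. Hence $P$ contains the whole component $K$ of $G-Z$ in which $xy$ lies.

Suppose that $xy$ is on a cycle of $P$. If this cycle meets $Z$, it has an inner edge by (C1). Otherwise it lies in $K$, and (C2) applies. Either way, some inner edge $pq$ is on a cycle of $P$, so $F-pq$ has a path from $p$ to $q$.

Suppose instead that $xy$ is a bridge of $P$. The graph $F-xy=H-ux-vy$ has at most three components, and two of them form $P-xy$. So $u$ and $v$ are joined by a path in the third. Let $pq$ be any inner edge of $K$, which exists by (C2).

In both situations $(*)$ shows that we can take $H'=F_{pq}$.

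\medskip
\noindent
{\bf Case 3.} \emph{$u,v\notin V(P)$, and $P$ has an added edge $pq$.} Now $F_{pq}$ contains all of $E(F)\cap E(G)$. If it is connected, take $H'=F_{pq}$. Otherwise, by $(*)$, it has two components, one containing $up$ and the other $vq$. Being disconnected and having as many edges as the connected graph $H$, it has a cycle.

Some cycle of $F_{pq}$ has an edge $rs$ that is added or inner. Indeed, a cycle without added edges lies in $G-D$, where $D$ is the set of deleted edges of $F_{pq}$. As $|D|\leq k$, (C3) then gives a cycle through an inner edge in $G-D$, which is a subgraph of $F_{pq}$.

By symmetry, assume that $rs$ is in the component containing $up$, and let
$$H'=F_{pq}-rs-vq+rv+sq.$$
The two new edges join different components of $F_{pq}$, so $H'$ is simple, and it is a $\delta$-graph. The first component stays connected without $rs$, and the new edges attach both $v$ and $q$ to it. Hence $H'$ is connected. Since $vq\notin E(F)$, the only edge of $E(F)\cap E(G)$ that $H'$ can miss is $rs$, and in that event $rs$ is inner.
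\end{proof}

\subsection{Construction of the kernel}

\noindent
{\bf Rule 1.} If $\sum_{v}|d_G(v)-\delta(v)|>2k$, or $G$ has more than $k+1$ components, answer NO. Otherwise, if $G$ has fewer than $2d^2+k$ edges, return the instance unchanged.

\medskip
The answer NO is correct, because one edit changes the sum by at most two and the number of components by at most one. An instance returned unchanged has at most $2d^2+2k$ vertices, so it meets the bounds of Theorem~\ref{thm:kernel}. From here on we assume that Rule~1 does not apply.

\begin{lemma}\label{lem:find}
A core with $O(d(k+d))$ vertices can be found in polynomial time.
\end{lemma}

\begin{proof}
We have $|Z|\leq 2k$, and at most $d|Z|+2k=O(kd)$ edges meet $Z$. Each component of $G-Z$ is incident to one of these edges or is a component of $G$, so there are $O(kd)$ of them. Let $T$ be a spanning forest of $G$ with the maximum number of edges. Let $W$ consist of
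\begin{itemize}
\item $N_G[Z]$ and the ends of $2d^2+k$ arbitrary edges;
\item for each component of $G-Z$, the ends of one of its edges, chosen on a cycle of the component if there is one, or its only vertex if it has no edge;
\item the ends of a set $B$ of $k+1$ edges of $E(G)\setminus E(T)$, where $B=E(G)\setminus E(T)$ if there are fewer.
\end{itemize}
Then $|W|=O(d(k+d))$, and (C1) and (C2) hold. If $B=E(G)\setminus E(T)$, then every cycle uses an edge of $B$, and (C3) holds. Otherwise, whenever $|D|\leq k$, the subgraph $T+B-D$ of $G-D$ has more edges than $T$. It therefore has a cycle, and this cycle uses an edge of $B$.
\end{proof}

Fix such a core $W$. Partition $W$ into \emph{classes}, where two vertices are in the same class if a path of outer edges joins them. The next rule is applied once.

\medskip
\noindent
{\bf Rule 2.} Construct $G'$ from $G[W]$ as follows. For each class $\{w_1,\ldots,w_t\}$ with $t\geq2$, add a path on new vertices $w_1',\ldots,w_t'$ and the edges $w_1w_1',\ldots,w_tw_t'$. Set $\delta'(v)=\delta(v)$ for $v\in Z$, and $\delta'(v)=d_{G'}(v)$ for all other vertices. Return $(G',\delta',d,k)$.

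\begin{lemma}\label{lem:safe}
$(G',\delta',d,k)$ is an instance of the problem, and it has the same answer as $(G,\delta,d,k)$.
\end{lemma}

\begin{proof}
Use $W$ to divide the edges of $G'$ into inner and outer ones as well. We have:
\begin{itemize}
\item[(a)] $G'[W]=G[W]$, and in neither graph does an outer edge meet $Z$;
\item[(b)] a path of outer edges joins two vertices of $W$ in $G'$ if and only if such a path joins them in $G$;
\item[(c)] in both graphs, every vertex is joined to $W$ by a path of outer edges.
\end{itemize}
For $G$, (a) follows from (C1), and (c) follows from (C2) by taking a shortest path to $W$. The rest holds by construction.

New vertices have degree at most $3\leq d$. A vertex of $W$ receives a new edge only if it had an outer edge in $G$, so its degree does not grow. Hence $\delta'$ takes values in $\{0,\ldots,d\}$. By (a), the functions $d_G-\delta$ and $d_{G'}-\delta'$ agree on $Z$, and both vanish elsewhere. In particular, the two instances have the same set $Z$.

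Next, $W$ is a core of the new instance. Condition (C1) follows from (a). The outer edges of $G'$ form a forest, so \emph{every} cycle of $G'$ has an inner edge. This gives (C3) and the last part of (C2). By (a)--(c), each component $K'$ of $G'-Z$ meets $W$, and does so in the same set as some component $K$ of $G-Z$. If $K'$ has an edge, then by construction this set has at least two vertices. So $K$ has an edge, hence an inner edge, and this edge is also in $K'$. Thus (C2) holds.

By Lemma~\ref{lem:core}, each of the two instances has a solution if and only if it has one with all edits inside $W$. By (a), the same sets of such edits are available in $G$ and in $G'$. Such a set produces the target degrees in one graph exactly when it does in the other. It leaves all outer edges in place, so by (b) and (c) it also makes one graph connected exactly when it makes the other connected.
\end{proof}

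\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Both rules take polynomial time and preserve the answer. The graph returned by Rule~2 has at most $2|W|=O(d(k+d))$ vertices. Its degree sum is at most $d|V(G')|+2k$, so it has $O(d^2(k+d))$ edges. The instance can therefore be written with $O(d^2(k+d)\log(k+d))$ bits.
\end{proof}

\section{Conclusions}
For every fixed $d$, the kernel of Theorem~\ref{thm:kernel} has $O(k)$ vertices and edges, whereas the bound in~\cite{Golovach13} is cubic in $k$. The dependence on $d$ enters through the number of edges meeting $Z$ and through the choice of a far edge in Case~1. Our argument does not settle whether there is a kernel of size polynomial in $k$ alone, a question listed as Open Problem~4.2 in the survey~\cite{CrespelleDFG20}.

\end{document}
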